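# ON THE NUMBER OF DYADIC INTERVALS CONTAINING A DIVISOR

Claude

*Autonomous unpublished manuscript*

Let $\tau^+(n)$ be the number of intervals $[2^k,2^{k+1})$ which contain a divisor of $n$. The ratio $\tau^+(n)/\tau(n)$, introduced by Erdős, is known to have a limiting distribution function $\nu$. By moving one large prime factor, we show that $\nu$ is absolutely continuous. We also prove that $\nu(z)\sim c_*z$ as $z\downarrow0$, where $c_*$ is expressed through the subset sums of a scale-invariant Poisson process. This settles two problems of Tenenbaum, who asked for the discontinuity points of $\nu$ and for an improvement of the bounds $z/\sqrt{\log(2/z)}\ll\nu(z)\ll z\log(2/z)$. We end with an extension to other geometric progressions.

**1. Introduction and statement of the results.** For an integer $n\ge1$, let $\tau(n)$ be the number of its divisors and set

$$\tau^+(n)=\#\{k\ge0:\ n\text{ has a divisor in }[2^k,2^{k+1})\}.$$

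By a theorem of Hall and Tenenbaum recalled below, there is a distribution function $\nu$ such that

$$\lim_{x\to\infty}\frac1x\,\#\{n\le x:\ \tau^+(n)\le z\,\tau(n)\}=\nu(z)\tag{1}$$

at every continuity point $z$ of $\nu$. Closing the intervals on the other side only affects the divisors which are powers of 2, and leads to the same $\nu$. Throughout, $p$ and $q$ denote primes, $|A|$ is the Lebesgue measure of a set $A\subset\mathbb R$, and $f\ll g$ means $f=O(g)$. Our main result is the following.

THEOREM A. *The distribution function $\nu$ is absolutely continuous. In particular, it has no discontinuity point, and (1) holds uniformly in $z\in\mathbb R$.*

The function $\tau^+$ comes from Erdős' conjecture that almost all integers have two divisors with $d<d'<2d$. For this it suffices that $\tau^+(n)<\tau(n)$, and Erdős [6] suggested that $\tau^+(n)/\tau(n)$ even tends to 0 on a set of density 1. Erdős and Tenenbaum [7] disproved this stronger statement. The conjecture on close divisors was then proved by Maier and Tenenbaum [16]. To our knowledge, the best result on the ratio itself is the following.

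THEOREM (Hall and Tenenbaum [13], Chapter 4; see also [18]). *The ratio $\tau^+(n)/\tau(n)$ has a limiting distribution function $\nu$, and*

$$\frac{z}{\sqrt{\log(2/z)}}\ll\nu(z)\ll z\log(2/z),\qquad 0<z<1.$$

Thus $\nu$ is continuous at 0. In [18], Tenenbaum proved that it is continuous at 1 and listed two open problems: to improve the above bounds, and to determine the discontinuity points of $\nu$, if any. Theorem A answers the second one. It should be compared with the classical limit law of $\varphi(n)/n$, where $\varphi$ is Euler's function, which is continuous but purely singular [5].

Our next result answers the first problem. Let $\Pi$ be a Poisson process on $(0,1]$ with intensity $2\,dx/x$. Its points have a finite sum, so the set $\mathcal S$ of the sums of all subsets of $\Pi$, finite or infinite, is compact. We will see that $|\mathcal S|>0$ a.s. Let $\gamma$ be Euler's constant.

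THEOREM B. *One has $\nu(z)\sim c_*z$ as $z\downarrow0$, where*

$$c_*=\frac{e^\gamma\log2}{2\log2-1}\ \mathbb E\left[\frac{2}{|\mathcal S\cup(\mathcal S+1)|}-\frac1{|\mathcal S|}\right]\in(0,\infty).$$

Hence neither of the two logarithmic factors is needed. From the theorem of Hall and Tenenbaum we use only the existence of $\nu$.

Much more is known about the divisors lying in one prescribed interval: see Ford [8], the recent paper [9], and [12] for the analogous question on permutations. We use the function $L$ which is central in [8]. We also use the Poisson approximation of the prime factors (see [1]), and the standard device of sorting pairs of divisors by the largest prime at which they differ.

To prove Theorem A, we freeze all points of a Poisson measure but one and show that the derivative with respect to that point does not vanish. This is the stratification method of Davydov, Lifshits and Smorodina [3], in the one-point form used by Nourdin and Simon [17]. Two difficulties arise here. First, the derivative has no sign. It is a step function, and we bound it from below by finding many jumps which dominate all their neighbours. Second, a prime is a discrete variable, so it smooths the law only down to a certain resolution. We therefore use larger and larger primes, balancing regularity against approximation in the spirit of [10, 4, 2]. Theorem B rests on a renewal argument related to Goldie's [11], and on the Poisson form of the classical square-root bound for the total influence of a monotone function.

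Section 2 contains the proofs of both theorems. In Section 3 the ratio 2 is replaced by a real number $\rho>1$.

## 2. Proofs.

2.1. *Proof of Theorem* A. We start by realizing $\nu$ as the law of a function of independent variables. The letter $c$ denotes positive absolute constants which may change from line to line.

Put $\ell(d)=\log d/\log2$. The *distance* between two divisors $d,d'$ is $|\ell(d/d')|$. For an integer $b\ge1$, set

$$A(b)=\bigcup_{d\mid b}[\ell(d),\ell(d)+1],\qquad L(b)=|A(b)|,\qquad R(b)=\frac{L(b)}{\tau(b)},$$

and

$$g_b(x)=\frac{|A(b)\cap(A(b)+x)|}{\tau(b)}.$$

If $b$ and $b'$ are coprime, then $A(bb')$ is a union of $\tau(b')$ translates of $A(b)$. Hence $R(bb')\le R(b)$, and

$$R(bp)=R(b)-\tfrac12\,g_b(\ell(p))\qquad\text{if }p\nmid b.\tag{2}$$

Let $(\xi_p)$ be independent variables with $\mathbb P[\xi_p\ge k]=p^{-k}$ for every integer $k\ge0$, and define

$$N_y=\prod_{p\le y}p^{\xi_p},\qquad W=\lim_{y\to\infty}\downarrow R(N_y).$$

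We say that $p$ lies in *cell* $j$ if $\ell(p)\in I_j=(e^j,e^{j+1}]$. Let $\pi_j$ be the law of $\ell(p)$ when $p$ is chosen in cell $j$ with probability proportional to $1/p$. Put $\varepsilon_j=\exp(-c_0e^{j/2})$, with $c_0>0$ small enough. The prime number theorem with its classical error term shows that $\sum1/p=1+O(\varepsilon_j)$ over cell $j$, and that

$$\pi_j(I)=\int_I\frac{dx}x+O(\varepsilon_j)\ll|I|e^{-j}+\varepsilon_j\tag{3}$$

for every interval $I\subset I_j$.

For an integer $J\ge1$, let $a_J=\prod_{\ell(p)\le e^J}p^{\xi_p}$. The *points above level $J$* are the numbers $x_i=\ell(p_i)>e^J$ with $\xi_{p_i}\ge1$. Every divisor splits accordingly into a lower part, which divides $a_J$, and an upper part.

In the *Poisson model at level $J$* we keep $a_J$ and replace the points above level $J$ by an independent Poisson process giving mass $1/p$ to $\ell(p)$. We label its points cell by cell, in random order inside each cell, and write $j_i$ for the cell of $x_i$. Given the cell counts, the $x_i$ are independent with laws $\pi_{j_i}$. Coupling prime by prime, we can make the two models coincide, with all points simple and all $\xi_p\le1$ above level $J$, outside an event of probability $\ll\sum_{\ell(p)>e^J}p^{-2}\ll e^{-J}$. In the Poisson model we agree that each point contributes a factor 2 to $\tau$, even if it is repeated. Then (2) holds without the condition $p\nmid b$.

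For a finitely supported vector $\alpha$ with entries in $\{-1,0,1\}$, let $|\alpha|$ be the number of its nonzero entries and let $t_\alpha=\sum\alpha_ix_i$. For $D\ge1$, set

$$T_J(D)=\frac1{\tau(a_J)}\sum_{d,d'\mid a_J}\ \sum_{\alpha\ne0}2^{-|\alpha|}\,\mathbf 1_{\{|\ell(d/d')+t_\alpha|\le D\}}.\tag{4}$$

Suppose that $b$ is the product of $a_J$ and of finitely many distinct $p_i$. Then $b$ has at most $\tau(b)T_J(D)$ ordered pairs of divisors at distance at most $D$ with different upper parts. It has at most $\tau(b)\tau(a_J)$ pairs with equal upper parts.

LEMMA 1. *Let $J\ge1$ and $D\ge1$. The following hold outside an event of probability $O(e^{-cJ})$, uniformly in $D$.*

(i) *One has $\xi_p\le1$ above level $J$, $\tau(a_J)\le e^{4J/5}$ and $\log a_J\le e^{2J}$.*

(ii) *One has $T_J(D)\le De^{-J/10}$.*

(iii) *The set $A(a_J)$ has at least $e^{-J/20}\tau(a_J)$ connected components.*

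PROOF. We may suppose that $J$ is large. By Mertens' estimates, $\mathbb E[\log a_J]\ll e^J$ and $\mathbb E[\tau(a_J)^{1/5}]\ll e^{(2^{1/5}-1)J}\le e^{0.15J}$. Markov's inequality gives (i).

For (ii) we work in the Poisson model. The vectors $\alpha$ whose last nonzero entry has index $i$ have total weight $\sum2^{-|\alpha|}=2^{i-1}$. Integrating over $x_i$ with (3), we get

$$\mathbb E[T_J(D)\mid a_J,\text{counts}]\ll D\,\tau(a_J)\sum_i2^ie^{-j_i}.\tag{5}$$

By Chernoff's bound, with probability $1-O(e^{-cJ})$ the cells $J,\dots,j$ contain at most $1.1(j-J)+J/50$ points, for every $j\ge J$. The sum in (5) is then $O(e^{-0.98J})$. So (ii) follows from (i) and Markov's inequality.

For (iii), apply (i) and (ii) at level $J'=\lfloor J/20\rfloor$ with $D'=e^{J'}$. Write $\tau=\tau(a_J)$. Then $a_J$ has at most $2D'^{9/10}\tau$ pairs of divisors at distance at most $D'$. By the Cauchy–Schwarz inequality, $A(a_J)$ meets at least $\tau/(2D'^{9/10})$ of the intervals $[kD',(k+1)D')$. On the other hand, if it has $\kappa$ components, it meets at most $L(a_J)/D'+2\kappa\le\tau/D'+2\kappa$ of them. Hence $\kappa\ge\tau/D'$. □

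PROPOSITION 2. *The distribution function of $W$ is $\nu$.*

PROOF. For $s>1$, let $n_s$ be a random integer with $\mathbb P[n_s=n]=n^{-s}/\zeta(s)$. By (1) and partial summation, $\tau^+(n_s)/\tau(n_s)$ converges in law to $\nu$ as $s\downarrow1$. Take independent standard exponential variables $\mathbf e_p$. We may realize the exponent of $p$ in $n_s$ as $\lfloor\mathbf e_p/(s\log p)\rfloor$, and $\xi_p$ as $\lfloor\mathbf e_p/\log p\rfloor$. Fix $J$ and let $b_s$ be the upper part of $n_s$. Then $n_s=a_Jb_s$ with probability tending to 1.

Let $f_a(\theta)$ be the number of intervals $[k,k+1)$ containing some $\ell(d)+\theta$ with $d\mid a$. This is a 1-periodic step function with mean $L(a)$. When $n_s=a_Jb_s$ and Lemma 1(i) holds, counting overlaps gives

$$0\le\sum_{m\mid b_s}f_{a_J}(\ell(m))-\tau^+(n_s)\le\tau(n_s)T_J(1),\qquad 0\le R(a_J)-W\le T_J(1).$$

Moreover, for every integer $k\ne0$,

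$$\mathbb E\bigg|\frac1{\tau(b_s)}\sum_{m\mid b_s}e^{2\pi ik\ell(m)}\bigg|^2\le\prod_{\ell(p)>e^J}\Big(1-\frac{\sin^2(\pi k\ell(p))}{2p^s}\Big).$$

The product tends to 0 as $s\downarrow1$, by the prime number theorem. By Weyl's criterion, the average of $f_{a_J}(\ell(m))$ over $m\mid b_s$ tends to $L(a_J)$ in probability. Letting $J\to\infty$ and using Lemma 1, we see that $\tau^+(n_s)/\tau(n_s)\to W$ in probability. □

In view of (2), we now study the derivative of $g_b$. This function is piecewise linear, and $g_b'$ will denote its right derivative. Below, $v$ and $v'$ run over the endpoints of the components of $A(b)$. We put $s(v)=1$ for a left endpoint and $s(v)=-1$ for a right one.

LEMMA 3. *One has $|g_b'|\le2$ and*

$$g_b''=-\frac1{\tau(b)}\sum_{v,v'}s(v)s(v')\,\delta_{v-v'},\tag{6}$$

*so that*

$$|g_b''|\le\frac1{\tau(b)}\sum_{d,d'\mid b}\big(2\delta_{\ell(d/d')}+\delta_{\ell(d/d')+1}+\delta_{\ell(d/d')-1}\big).\tag{7}$$

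*Suppose that $b=b'b''$ with $b',b''$ coprime. Let $P$ be the number of ordered pairs of divisors of $b$ at distance at most $D$ with different $b''$-parts. Then $|g_b'-g_{b'}'|\le4P/\tau(b)$ on $[0,D-2)$.*

PROOF. Outside a finite set,

$$\tau(b)g_b'(x)=\sum_vs(v)\mathbf 1_{A(b)}(v-x).$$

A left endpoint has the form $\ell(d)$ and a right endpoint the form $\ell(d)+1$, with $d\mid b$. This gives the first assertions.

It also writes $\tau(b)g_b'(x)$ as a sum of terms bounded by 2, indexed by the divisors $d'd''$ of $b$, where $d'\mid b'$ and $d''\mid b''$. The quantity $\tau(b)g_{b'}'(x)$ is a similar sum, in which the term of $d'd''$ is computed from $A(b')+\ell(d'')$ instead of $A(b)$. The two terms agree unless a divisor with another $b''$-part lies within distance $x+2$ of $d'd''$. □

We come to the main estimate. In the Poisson model at level $J$, let $E_j$ be the event that cell $j$ has exactly two points and that the first one, denoted by $x_*$, lies in $[\frac32e^j,2e^j]$. On $E_j$, let $b_j$ be the product of $a_J$ and of the primes corresponding to the points of the cells $J,\dots,30j-1$, *except the second point of cell $j$*. Set

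$$\Gamma_j=\{x\in I_j:\ |g_{b_j}'(x)|\ge e^{-j}\}.$$

PROPOSITION 4. *There is an absolute constant $C_0\ge2$ such that, for $J$ large and $j\ge e^{3J}$,*

$$\mathbb P\big[E_j,\ \pi_j(\Gamma_j)<e^{-C_0J}\big]\ll e^{-cJ}.$$

PROOF. Write $a=a_J$ and $b=b_j$, and label only the points of $b$. Let $k$ be the number of points in the cells $J,\dots,j-J-1$. Discarding an event of probability $O(e^{-cJ})$, we make the following assumptions.

The two models coincide, Lemma 1 holds with $D=1$, and $\tau(b)\le e^{24j}$ by Lemma 1 at level $30j$. Next, $\sum_{i\le k}x_i\le e^j/4$, since this sum has mean $O(e^{j-J})$. Finally, for every index $i$,

$$|k-j|\le\frac j{100}+O(J),\qquad i\le2j_i,\qquad j_i\ge j+(i-k)-\frac{|i-k|}{50}-O(J).\tag{8}$$

The middle inequality follows from the bound on the counts in the proof of Lemma 1. For the other two, consider the blocks of consecutive cells which begin at $j-J$ or end at $j-J-1$. By Chernoff's bound, a block of $s$ cells contains between $0.99s-J$ and $1.01s+J$ points, except with probability $O(e^{-c(s+J)})$. It remains to sum over $s$.

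Let $m=\lceil3k/5\rceil+1$. Let $\mathcal D$ be the set of vectors $\alpha$ which have exactly $m-1$ nonzero entries among the first $k$, the entry $+1$ at $x_*$, and zeros elsewhere. By Stirling's formula,

$$\#\mathcal D=\binom k{m-1}2^{m-1}\asymp(5/2)^k(4/3)^mk^{-1/2}.\tag{9}$$

Put $r=e^{j-C_1J}/\#\mathcal D$, where $C_1>0$ is an absolute constant to be chosen. Since $\log\frac52+\frac35\log\frac43>1.088$, we have $r\le e^{-j/20}$. On $E_j$, the intervals $[t_\alpha-r,t_\alpha+r]$ with $\alpha\in\mathcal D$ are contained in $I_j$.

*Step 1: most $t_\alpha$ are large jumps of $g_b'$.* For $\alpha\in\mathcal D$, there are $2^{-m}\tau(b)$ pairs of divisors of $b$ with $\ell(d/d')=t_\alpha$. In such a pair, $d$ and $d'$ have the same lower part $d_0$. By Lemma 1(iii), $\ell(d_0)$ is a left endpoint of $A(a)$ for a proportion at least $e^{-J/20}$ of these pairs.

Call a divisor *spoiled* if a divisor with another upper part lies within distance 1 of it. By Lemma 1(ii), a proportion at most $e^{-J/10}$ of all divisors is spoiled. Choose $\alpha\in\mathcal D$ uniformly, and then one of its pairs uniformly. The signs of the first $k$ entries of $\alpha$ are symmetric. Hence $d$ is uniform among the divisors containing the prime of $x_*$, and $d'$ is uniform among the others. So the pair has a spoiled member with probability at most $4e^{-J/10}$.

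If $\ell(d_0)$ is a left endpoint of $A(a)$ and neither member is spoiled, then $\ell(d)$ and $\ell(d')$ are left endpoints of $A(b)$. Such pairs cannot be cancelled in (6). Indeed, suppose that a right endpoint $\ell(d)+1$ and a left endpoint $\ell(d')$ differ by $\pm t_\alpha$. Comparing lower parts gives $2d_0=d_0'$. Then $2d\mid b$, so $\ell(d)+1$ is not an endpoint, a contradiction. By Markov's inequality we obtain

$$|g_b''(\{t_\alpha\})|\ge\tfrac12e^{-J/20}2^{-m}\tag{10}$$

for all $\alpha\in\mathcal D$ except a proportion at most $8e^{-J/20}$.

*Step 2: most of these jumps are isolated.* Let $U=\{\ell(d/d')+\theta:\ d,d'\mid a,\ \theta\in\{-1,0,1\}\}$, so that $\#U\le e^{2J}$. A given ratio comes from at most $\tau(a)$ pairs of divisors of $a$. Hence (7) yields

$$|g_b''|\le4\sum_{u\in U}\sum_\beta2^{-|\beta|}\delta_{u+t_\beta},\tag{11}$$

where $\beta$ runs over all vectors with entries in $\{-1,0,1\}$ indexed by the points of $b$. Define

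$$V_\alpha=\sum_{u\in U}\sum_\beta\min(1,2^{m-|\beta|})\,\mathbf 1_{\{0<|u+t_\beta-t_\alpha|\le r\}},$$

and let $\bar V$ be the average of $V_\alpha$ over $\mathcal D$. The terms with $\beta=\alpha$ vanish. Indeed, a nonzero $u\in U$ satisfies $|u|\ge1/(2a)>r$, because $\log a\le e^{2J}$ and $j\ge e^{3J}$.

We sort the other terms by the largest index $i$ with $\beta_i\ne\alpha_i$. Let $m_i$ be the number of nonzero entries of $\alpha$ among the first $i$. The binomial probabilities with parameters $i$ and $3/5$ are $O(i^{-1/2})$, that is, $\binom il2^l\ll(5/2)^i(4/3)^li^{-1/2}$. So the total weight of the vectors $\beta$ with index $i$ is at most

$$\sum_l\binom il2^l\min(1,2^{m_i-l})\ll(5/2)^i(4/3)^{m_i}i^{-1/2}.\tag{12}$$

For $i\ge k$ this is $\ll\#\mathcal D\,(5/2)^{i-k}$, by (9).

For $i<k$ and $\alpha$ uniform in $\mathcal D$, the variable $m_k-m_i$ is hypergeometric. A convex function of a sample sum has no larger mean without replacement than with replacement (Theorem 4 in [14]). Hence the average of $(3/4)^{m_k-m_i}$ is at most $(17/20)^{k-i}$. Since $k/i\le1+k-i$, the average of (12) is

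$$\ll\#\mathcal D\,(17/50)^{k-i}(1+k-i)^{1/2}.$$

Now condition only on $a$ and on the cell counts, assumed to satisfy the bounds above. Integrating over $x_i$, each indicator with index $i$ has mean $\ll re^{-j_i}+\varepsilon_{j_i}$. We have $\frac52e^{-0.98}<1$ and $\frac{17}{50}e^{1.02}<1$. Therefore (8) gives

$$\mathbb E[\bar V\mid a,\text{counts}]\ll e^{O(J)}\,r\,\#\mathcal D\,e^{-j}+e^{2J}\sum_i3^i\varepsilon_{j_i}\ll e^{O(J)-C_1J}+e^{2J}\sum_{j'\ge J}9^{j'}\varepsilon_{j'},$$

where the implied constants do not depend on $C_1$. Choose $C_1$ so that this conditional mean is at most $e^{-3J}$ for large $J$. Outside an event of probability $e^{-J}$, we then have $V_\alpha\le e^{-J}$ for all $\alpha\in\mathcal D$ except a proportion $e^{-J}$.

*Step 3: conclusion.* At least half of the vectors $\alpha\in\mathcal D$ satisfy both (10) and $V_\alpha\le e^{-J}$. Fix such an $\alpha$. Since $V_\alpha<1$, no term with $|\beta|\le m$ occurs in $V_\alpha$. By (11), the mass of $|g_b''|$ on $[t_\alpha-r,t_\alpha+r]\setminus\{t_\alpha\}$ is at most $4e^{-J}2^{-m}$.

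By (10), one of the one-sided limits of $g_b'$ at $t_\alpha$ has modulus at least $\frac14e^{-J/20}2^{-m}$. On the open interval of length $r$ on that side,

$$|g_b'|\ge\tfrac18e^{-J/20}2^{-m}\ge e^{-j}.$$

The selected $t_\alpha$ are distinct by unique factorization, and more than $r$ apart because $V_\alpha<1$. So no point lies in more than two of these intervals, and

$$|\Gamma_j|\ge\tfrac14\,r\,\#\mathcal D=\tfrac14e^{j-C_1J}.$$

Finally, $g_b'$ has at most $4\tau(b)^2$ jumps, so $\Gamma_j$ is a union of at most $e^{50j}$ intervals. The proposition follows from (3). □

The next step is to try this at many scales and to integrate by parts at the first one which succeeds.

PROPOSITION 5. *Let $K$ be a large integer and $h>0$. For every Lipschitz function $\phi$ with $|\phi|\le1$,*

$$\big|\mathbb E[\phi(W+h)-\phi(W)]\big|\ll(\log K)^{-c}+e^{K^6}\big(h+(1+\operatorname{Lip}\phi)\,\varepsilon_K\big).$$

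PROOF. It suffices to prove the bound with $R(a_{K'})$ in place of $W$, uniformly in $K'>K^5$. Put $n=\lfloor\log K\rfloor$ and $J=\lfloor(\log n)/(2C_0)\rfloor$. Errors of size $O(e^{-cJ})$ are then acceptable. In particular we may work in the Poisson model at level $J$, where we write $N$ for the counterpart of $a_{K'}$.

For $1\le l\le n$, *trial $l$* takes place in cell $j=30^lK$. Note that $30j\le K^5$. The trial *succeeds* if $E_j$ holds and the second point $y_l$ of cell $j$ belongs to $\Gamma_j$.

Let $\mathcal G_0$ be generated by $a_J$, the cell counts, and all points other than the $y_l$. Let $\mathcal G_l$ be generated by $\mathcal G_0$ and those of $y_1,\dots,y_l$ which exist. Then $E_j\in\mathcal G_0$. The set $\Gamma_j$ is $\mathcal G_{l-1}$-measurable, since it involves neither $y_l$ nor the cells from $30j$ on. So trial $l$ succeeds with conditional probability $\mathbf 1_{E_j}\pi_j(\Gamma_j)$ given $\mathcal G_{l-1}$. Call it *promising* if this is at least $n^{-1/2}$.

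The $n$ events $E_j$ are independent, with probabilities bounded below. By Chebyshev's inequality, Proposition 4 and Markov's inequality, at least $cn$ trials are promising with probability $1-O(e^{-cJ})$. The probability of having that many promising trials and no success is at most $(1-n^{-1/2})^{cn}$. Hence some trial succeeds with probability $1-O(e^{-cJ})$.

On $E_j$, let $b$ be obtained from $N$ by deleting $y_l$. Let $H_l$ be the event that

- $\Gamma_j$ is a union of at most $e^{50j}$ intervals;
- $|g_b'-g_{b_j}'|\le\frac12e^{-j}$ on $I_j$;
- the total variation of $g_b'$ on $I_j$ is at most $e^{2j}$.

This event does not involve the position of $y_l$. It holds if the two models coincide and Lemma 1 holds at levels $j$ and $30j$ with $D=e^{j+2}$. Indeed, the first property was checked above. Deleting a prime does not increase the number of close pairs divided by $\tau$. So Lemma 3 bounds the difference of the derivatives by $4T_{30j}(D)\le4e^{2-2j}$, and the variation by $4(\tau(a_j)+T_j(D))$. Thus the probability that $E_j\setminus H_l$ occurs for some $l$ is $O(e^{-J}+e^{-cK})$.

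It remains to treat, for each $l$, the event that $H_l$ holds and that the first success is at trial $l$. Condition on everything except the position of $y_l$. This determines the earlier trials, as well as $E_j$, $H_l$, $\Gamma_j$ and $b$. By (2), $R(N)=F(y_l)$ with $F=R(b)-\frac12g_b$. We have $|F'|\le1$ everywhere and, on $H_l$, $|F'|\ge\frac14e^{-j}$ throughout $\Gamma_j$. Put $\Phi(w)=\int_w^{w+h}\phi$. We must bound $\int_{\Gamma_j}\Phi'(F)\,d\pi_j$.

The function $\mathbf 1_{\Gamma_j}\Phi'(F)$ is bounded by 2 and has total variation $\ll e^{50j}(1+\operatorname{Lip}\phi)$. By (3), replacing $\pi_j$ by $dx/x$ costs $O(e^{50j}(1+\operatorname{Lip}\phi)\varepsilon_j)$. Next, $|\Phi|\le h$ and the function $\mathbf 1_{\Gamma_j}(x)/(xF'(x))$ has total variation $O(e^{50j})$. An integration by parts gives

$$\int_{\Gamma_j}\Phi'(F(x))\frac{dx}x=\int(\Phi\circ F)'(x)\,\frac{\mathbf 1_{\Gamma_j}(x)}{xF'(x)}\,dx\ll e^{50j}h.$$

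Summing over $l$, with $K\le j\le K^5$, completes the proof. □

PROOF OF THEOREM A. Let $k_h=h^{-1}\mathbf 1_{[0,h]}$, and let $f_h$ be the convolution of $k_h$ with the law of $W$. For $0<h'<h$ we have $f_h*k_{h'}=f_{h'}*k_h$, whence

$$\|f_h-f_{h'}\|_1\le\frac{2h'}h+\sup_{0<v\le h}\|f_{h'}(\cdot-v)-f_{h'}\|_1.$$

Test the last norm against a Borel function $\psi$ with $|\psi|\le1$. This gives $\mathbb E[\phi(W+v)-\phi(W)]$, where $\phi(w)=\int\psi(w+t)k_{h'}(t)\,dt$ has Lipschitz constant at most $2/h'$.

Take $K_s=2^{2^s}$ and $h_s=\exp(-2K_s^6)$, so that $h_{s+1}=\exp(-2K_s^{12})$. For large $s$, Proposition 5 yields

$$\|f_{h_s}-f_{h_{s+1}}\|_1\ll2^{-cs}+e^{-K_s^6}+\exp\big(3K_s^{12}-c_0e^{K_s/2}\big).$$

This is summable, so $f_{h_s}$ converges in $L^1$. Since $f_{h_s}(w)\,dw$ converges weakly to the law of $W$, this law has a density. We conclude by Proposition 2. The uniformity in (1) holds for any sequence of distribution functions converging to a continuous one. □

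REMARK. Since $\nu$ has no atom at 1, we have $\tau^+(n)<\tau(n)$ for almost all $n$. So Theorem A contains the fact, proved in [16], that almost all integers have two divisors with $d<d'<2d$. This fact was not used above.

2.2. *Proof of Theorem* B. The integers for which $\tau^+/\tau$ is small turn out to have twice the usual number of prime factors over a long range. We first determine the shape of $A(b)$ for such integers. Let $\mathcal S_B$ be the finite set of subset sums of $\Pi\cap(e^{-B},1]$. The following lemma will show that the fine structure created by the small primes is forgotten.

LEMMA 6. *Let $0<\eta<1$, $B\ge2\log(4/\eta)$ and $D=e^{-B}/\eta$. For every Borel set $A\subset[0,D]$ with $|A|\ge\eta e^{-B}$,*

$$\mathbb E\big|([0,D]+\mathcal S_B)\setminus(A+\mathcal S_B)\big|\ll\eta^{-2}B^{-1/2}.$$

PROOF. Set $F=A+\mathcal S_B$ and $\psi(x)=\mathbb E|(F+x)\setminus F|$. The function $\psi$ is even and subadditive. Adding a point $x\in(e^{-B},1]$ to $\Pi$ replaces $F$ by $F\cup(F+x)$. Let $Q$ be the number of points of $\Pi$ in $(e^{-B},1]$. Mecke's formula (Theorem 4.1 in [15]) gives $\mathbb E[Q|F|]=\int_{e^{-B}}^1\mathbb E|F\cup(F+x)|\,2\,dx/x$. Since $|F|\le1+\sum_{x\in\Pi}x$ is bounded in $L^2$, we get

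$$\int_{e^{-B}}^1\psi(x)\frac{2\,dx}x=\operatorname{Cov}(Q,|F|)\ll\sqrt B.$$

For $|f|\le D$, integrate the inequality $\psi(f)\le\psi(x)+\psi(x+f)$ against $dx/x$ over $[2D,1/2]$. This interval has mass at least $B/2$, so $\psi(f)\ll B^{-1/2}$.

If $z\in[0,D]+\mathcal S_B$, the set of $f\in[-D,D]$ with $z+f\in F$ has measure at least $|A|$. By Fubini's theorem, the expectation in the statement is at most $|A|^{-1}\int_{-D}^D\psi(f)\,df\ll\eta^{-2}B^{-1/2}$. □

Fix $y\ge2$ and an integer $a$ with no prime factor above $y$. For $p>y$, put $\Lambda_p=\sum_{y<q<p}1/q$. Let $q_1,\dots,q_n$ be independent primes in $(y,p)$, each equal to $q$ with probability $1/(q\Lambda_p)$. With $b=aq_1\cdots q_n$, set

$$\lambda_{p,n}=\frac{L(b)}{\ell(p)},\qquad\lambda_{p,n}^+=\frac{L(bp)}{\ell(p)},\qquad\lambda=|\mathcal S|,\qquad\lambda^+=|\mathcal S\cup(\mathcal S+1)|.$$

PROPOSITION 7. *If $p\to\infty$ and $n/\Lambda_p\to2$, then $(\lambda_{p,n},\lambda^+_{p,n})$ converges in law to $(\lambda,\lambda^+)$. Moreover, $\lambda>0$ a.s.*

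PROOF. Implied constants may depend on $y$. We begin with a lower bound. Fix a cell $j_0$ above $y$. Consider a Poisson process with intensity $1.9/q$ on the primes of the cells $j_0,\dots,k-1$. Let $b^-$ be the product of these primes, and let $n_j$ be the number of them in the cells $j,\dots,k-1$.

Apply the Cauchy–Schwarz inequality to the sum of the indicators of the $2^{n_{j_0}}$ unit intervals forming $A(b^-)$. This gives $1/L(b^-)\le2^{-n_{j_0}}(1+T)$, where $T$ is defined by (4) with $D=1$ and with 1 in place of $a_J$. By the computation in (5),

$$\mathbb E[e^k/L(b^-)\mid\text{counts}]\ll\sum_{j=j_0}^ke^{k-j}2^{-n_j}.$$

The square root of the $j$th term has mean $O(e^{-(k-j)/20})$, because $1.9(1-2^{-1/2})>0.55$. So $(e^k/L(b^-))^{1/2}$ has bounded mean, and

$$\mathbb P[L(b^-)<\eta e^k]\ll\sqrt\eta\qquad\text{for every }\eta>0.\tag{13}$$

Now fix $\eta,B,D$ as in Lemma 6 and write $X=\ell(p)$. Call $q_i$ *large* if $\ell(q_i)>e^{-B}X$, and *small* otherwise. The number of large $q_i$ converges to a Poisson variable with mean $2B$. By (3) and quantile coupling, with probability $1-o(1)$ we can match the corresponding $\ell(q_i)$ with the points of $X\cdot(\Pi\cap(e^{-B},1])$, each within distance $o(1)$.

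The small $q_i$ form an independent sample, of size $(2+o(1))\Lambda_p$ in probability. So with probability $1-o(1)$ they contain a Poisson process as above, with $k=\lfloor\log X-B\rfloor$, which we may take independent of $\Pi$.

Let $b^0$ be the product of $a$ and of the small $q_i$. Since $\mathbb E[\ell(b^0)]\ll e^{-B}X$ for large $p$, Markov's inequality and (13) show that

$$X^{-1}A(b^-)\subset X^{-1}A(b^0)\subset[0,D],\qquad X^{-1}L(b^-)\ge\eta e^{-B},$$

outside an event of probability $O(\sqrt\eta)+o(1)$. The components of $A(b^0)$ have length at least 1. A shift by $o(1)$ therefore changes this set by a set of measure $o(L(b^0))$. Hence the symmetric difference of $X^{-1}A(b)$ and $X^{-1}A(b^0)+\mathcal S_B$ has measure tending to 0 in probability.

By Lemma 6 applied to $X^{-1}A(b^-)$, on the above event the set $X^{-1}A(b^0)+\mathcal S_B$ fills $[0,D]+\mathcal S_B$ up to a mean measure $O(\eta^{-2}B^{-1/2})$. Finally, with probability at least $1-2\eta$, the points of $\Pi$ below $e^{-B}$ have sum at most $D$, and then

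$$\mathcal S\subset[0,D]+\mathcal S_B\subset[0,D]+\mathcal S.$$

As $\mathcal S$ is compact, $|([0,D]+\mathcal S)\setminus\mathcal S|\to0$ when $D\to0$.

Let $p\to\infty$, then $B\to\infty$, then $\eta\to0$. The symmetric difference of $X^{-1}A(b)$ and $\mathcal S$ becomes arbitrarily small in probability. Since $A(bp)=A(b)\cup(A(b)+X)$, the convergence follows. Using (13) with $k=\lfloor\log X\rfloor-1$ gives $\mathbb P[\lambda<\eta]\ll\sqrt\eta$, so $\lambda>0$ a.s. □

PROOF OF THEOREM B. Set $Y=1/W$. We must show that $u\,\mathbb P[Y\ge u]\to c_*$ as $u\to\infty$. We index the filtration of $(\xi_p)$ by 1 and the primes, and write $p-$ for the index preceding $p$. Put

$$M_q=\tau(N_q)\prod_{p\le q}\Big(1-\frac1p\Big),\qquad Z_p=\frac{\tau(N_{p-})}{\ell(p)}\asymp M_{p-}.$$

*Step 1: preliminary estimates.* The process $M$ is a martingale with mean 1 and independent multiplicative increments. By Mertens' estimates,

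$$\mathbb E[(M_p/M_q)^{1/2}]\ll(\log2q/\log2p)^{3/2-\sqrt2},\qquad q\le p.$$

Sum this bound, then use the Cauchy–Schwarz inequality and optional stopping. For every stopping time $\sigma$ we get

$$\mathbb E\sum_{p>\sigma}\frac{M_{p-}^{1/2}}p+\mathbb E\sum_{q\ge\sigma,\ \xi_q\ge1}M_q^{1/2}\ll\mathbb E[M_\sigma^{1/2};\sigma<\infty]\le\mathbb P[\sigma<\infty]^{1/2}.\tag{14}$$

Taking for $\sigma$ the first time when $M$ exceeds $cv$ and using Doob's inequality, we deduce that

$$\sum_p\frac1p\,\mathbb P[Z_p>v]\ll\frac1v\qquad\text{for every }v>0.\tag{15}$$

Next, let $b$ be any integer. Since $A(b)$ is a union of unit intervals, $g_b(x)\le\int_{-1}^1g_b(x+t)\,dt$. Also $\int g_b=L(b)^2/\tau(b)$. By Chebyshev's bound, $\sum1/p\ll1/X$ when $\ell(p)\ge X$ is confined to an interval of length 2. For $p\nmid b$, we have

$$\frac1{R(bp)}-\frac1{R(b)}=\frac{\tau(b)^2g_b(\ell(p))}{L(b)L(bp)}\le\frac{\tau(b)^2g_b(\ell(p))}{L(b)^2}.$$

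Combining these facts, for $X\ge\ell(2)$,

$$\sum_{\ell(p)\ge X,\ p\nmid b}\frac1p\Big(\frac1{R(bp)}-\frac1{R(b)}\Big)\ll\frac{\tau(b)}X.\tag{16}$$

*Step 2: the upper bound and a truncation.* Fix a nondecreasing Lipschitz function $\phi$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty]$. Implied constants may now depend on $\phi$. For $u\ge2$, set

$$\Delta_p=\phi\Big(\frac1{uR(pN_{p-})}\Big)-\phi\Big(\frac1{uR(N_{p-})}\Big)\in[0,1].$$

Write $\phi(Y/u)$ as the sum of its increments along the primes. Since $1/R\le\tau$, the increments with $\xi_p\ge2$ have total mean at most

$$\sum_p\sum_{k\ge2}p^{-k}\,\mathbb P[(k+1)\tau(N_{p-})>u].$$

This is $o(1/u)$ by dominated convergence, because $\mathbb E[\tau(N_{p-})]\ll\log p$. Thus

$$\mathbb E[\phi(Y/u)]=\sum_p\mathbb E[\Delta_p;\xi_p=1]+o(1/u).\tag{17}$$

Let $\sigma$ be the first prime $q$ with $1/R(N_q)>u/2$. We have $\Delta_p=0$ for $p\le\sigma$, since a new prime at most doubles $1/R$. Fix $v\in(0,\infty]$ and consider the terms with $\xi_p=1$ and $Z_p\le v$. Group them by the largest prime factor $q\ge\sigma$ of $N_{p-}$.

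Each group contains at most one nonzero term. Given $N_q$, we may also bound its mean by (16), with $b=N_q$ and $X=\max(\ell(q),\tau(b)/v)$. So its conditional mean is

$$\ll u^{-1}\min(u,v,M_q)\le u^{-1}\min(u,v)^{1/2}M_q^{1/2}.$$

By (14), it follows that

$$\sum_p\mathbb E[\Delta_p;\xi_p=1,Z_p\le v]\ll u^{-1}\min(u,v)^{1/2}\,\mathbb P[Y>u/2]^{1/2}.\tag{18}$$

With $v=\infty$, (17) and (18) give $u\,\mathbb P[Y>2u]\ll1+(u\,\mathbb P[Y>u/2])^{1/2}$. Hence the finite quantity $G(U)=\sup_{u\le U}u\,\mathbb P[Y>u]$ satisfies $G(U)\ll1+G(U)^{1/2}$. Therefore

$$\mathbb P[Y>u]\ll1/u.\tag{19}$$

Let $\chi:(0,\infty)\to[0,1]$ be continuous, compactly supported and equal to 1 on $[\varepsilon,1/\varepsilon]$. We use (18) and (19) for $Z_p\le\varepsilon u$, and (15) for $Z_p>u/\varepsilon$. This gives

$$u\,\mathbb E[\phi(Y/u)]=\Sigma(u)+O(\sqrt\varepsilon)+o(1),\qquad\Sigma(u)=u\sum_p\frac{p-1}{p^2}\,\mathbb E[\Delta_p\,\chi(Z_p/u)].\tag{20}$$

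*Step 3: the limit of $\Sigma(u)$.* Fix $y\ge2$. Any fixed finite set of primes $p$ contributes $o(1)$ to $\Sigma(u)$. Conditioning on the values of finitely many $\xi_q$ multiplies $Z_p$ by at most $\prod(\xi_q+1)$, in the stochastic order. So (15) has two consequences, both uniform in $u$.

First, the event $\{\xi_q=k\}$ contributes $O_\chi((k+1)q^{-k})$. We may thus assume that $N_{p-}$ is squarefree above $y$, at a cost $O_\chi(1/y)$. Second, the event $\{N_y=a\}$ contributes $O_\chi(\tau(a)\mathbb P[N_y=a])$. This is summable in $a$, so we may take the limit for each $a$ separately.

If $b$ has all its prime factors below $p$, then $\mathbb P[N_{p-}=b]=b^{-1}\prod_{q<p}(1-1/q)$. Sort these integers by their number $n$ of prime factors above $y$, and put

$$w=\frac{\tau(a)2^n}{u\,\ell(p)},\qquad\omega_{p,n}=\frac{e^{-2\Lambda_p}(2\Lambda_p)^n}{p\,n!},\qquad\theta_p=\frac{e^{2\Lambda_p}}{\ell(p)}\prod_{q\le p}\Big(1-\frac1q\Big).$$

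With the notation of Proposition 7, the contribution of $a$ is then

$$\frac{\tau(a)}a\sum_{p,n}\theta_p\,\omega_{p,n}\frac{\chi(w)}w\,\mathbb E\Big[\phi\Big(\frac{2w}{\lambda^+_{p,n}}\Big)-\phi\Big(\frac w{\lambda_{p,n}}\Big);\ q_1,\dots,q_n\text{ distinct}\Big].\tag{21}$$

By Mertens' formula,

$$\lim_{p\to\infty}\theta_p=(1+O(1/y))\,e^\gamma\log2\,\prod_{q\le y}(1-1/q)^2.$$

Put $\mu=2\log2-1$. We claim that, for every continuous $f$ with compact support in $(0,\infty)$,

$$\sum_{p,n}\omega_{p,n}f(w)\longrightarrow\frac1\mu\int_0^\infty f(w)\frac{dw}w\qquad\text{as }u\to\infty,\tag{22}$$

and that only pairs with $p\to\infty$ and $n/\Lambda_p\to2$ contribute. Indeed, $f(w)\ne0$ forces $n\gg\log u$ and

$$2\Lambda_p-n=\mu n-2\log u+O(1),$$

with constants depending on $a$, $y$ and $f$. For each $n$, the sum of $1/p$ over such primes is bounded. By Chernoff's bound, the terms with $|\mu n-2\log u|>n^{3/5}$ are negligible. For the other terms, Stirling's formula gives uniformly

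$$p\,\omega_{p,n}\sim(2\pi n)^{-1/2}\exp\Big(-\frac{(\mu n-2\log u)^2}{2n}\Big).$$

The sum of the right-hand side over these $n$ tends to $1/\mu$. By Mertens' theorem, $\sum_pf(w)/p\to\int f(w)\,dw/w$, uniformly in these $n$. This proves the claim.

When $n\le3\Lambda_p$, the probability that two of the $q_i$ coincide is $O(1/y)$. So we may drop the distinctness condition in (21), and apply Proposition 7 and (22). We then sum over $a$, using $\sum_a\tau(a)/a=\prod_{q\le y}(1-1/q)^{-2}$. The accumulated error is $O_\chi(1/y)$. Letting $y\to\infty$, we obtain

$$\lim_{u\to\infty}\Sigma(u)=\frac{e^\gamma\log2}\mu\,\mathbb E\int_0^\infty\chi(w)\Big[\phi\Big(\frac{2w}{\lambda^+}\Big)-\phi\Big(\frac w\lambda\Big)\Big]\frac{dw}{w^2}.$$

*Step 4: conclusion.* The integrand is nonnegative, since $\lambda^+\le2\lambda$. Let $\chi\uparrow1$. By (20), monotone convergence and a change of variable,

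$$\lim_{u\to\infty}u\,\mathbb E[\phi(Y/u)]=c_*\int_1^\infty\phi(s)\frac{ds}{s^2}.$$

In particular $c_*<\infty$, by (19). Choose $\phi$ equal to 1 on $[1+\varepsilon,\infty]$. Then $\mathbb P[Y\ge(1+\varepsilon)u]\le\mathbb E[\phi(Y/u)]\le\mathbb P[Y\ge u]$. Letting $\varepsilon\to0$ gives $u\,\mathbb P[Y\ge u]\to c_*$.

It remains to check that $c_*>0$, that is, that $|\mathcal S\cap(\mathcal S+1)|>0$ with positive probability. Let $\mathcal S'$ be the set of subset sums of $\Pi\cap(0,1/2]$. It has the law of $\mathcal S/2$, so it has positive measure. Hence it overlaps each of its sufficiently small translates in positive measure. Given $\mathcal S'$, with positive probability $\Pi$ has two points $x,x'>1/2$ with $x+x'-1$ that small. The sets $\mathcal S'+x+x'\subset\mathcal S$ and $\mathcal S'+1\subset\mathcal S+1$ then overlap in positive measure. □

**3. Extension to other geometric progressions.** For $\rho>1$, let $\tau_\rho^+(n)$ be the number of intervals $[\rho^k,\rho^{k+1})$ containing a divisor of $n$. As we have quoted (1) only for $\rho=2$, we state the extension in terms of Dirichlet density, that is, for the random integers $n_s$ in the proof of Proposition 2.

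COROLLARY. *For every $\rho>1$, the ratio $\tau_\rho^+(n_s)/\tau(n_s)$ has a limiting distribution function $\nu_\rho$ as $s\downarrow1$, and*

$$\nu_\rho(z)\sim c_*\,\frac{\log\rho}{\log2}\,z\qquad\text{as }z\downarrow0.$$

*If $\rho$ is not a Liouville number, for instance if $\rho$ is algebraic or $\rho=e$, then $\nu_\rho$ is absolutely continuous.*

PROOF. Repeat Section 2 with $\ell(d)=\log d/\log\rho$, allowing all constants to depend on $\rho$. The proof of Proposition 2 gives the convergence to the corresponding variable $W$ without using (1). The value of the base entered the remaining arguments at three places only.

The first is the limit of $\theta_p$, where $e^\gamma\log2$ becomes $e^\gamma\log\rho$. The constant $\mu$ is unchanged, since its $\log2$ comes from $\tau(p)=2$. This gives the asymptotic formula.

The second is the absence of cancellation in Step 1 of Proposition 4. For irrational $\rho$, a left and a right endpoint cannot differ by $\pm t_\alpha$, since this would make $\rho$ rational. For rational $\rho$, take $J$ so large that the primes occurring in $\rho$ lie below level $J$. The relation then becomes $\rho d_0=d_0'$, and leads to the same contradiction.

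The third is the lower bound on the nonzero elements of $U$ in Step 2 of the same proposition. If $\rho$ is not a Liouville number, they satisfy $|u|\ge(2a)^{-C}$ for some $C=C(\rho)$. This exceeds $r$ for large $J$. □

FINAL REMARKS. (a) The restriction on $\rho$ is used only to separate the elements of $U$ from 0. We do not know whether it is necessary.

(b) The error term $(\log K)^{-c}$ in Proposition 5 is too weak to give pointwise information on the density of $\nu$. We do not know whether this density is bounded or continuous.
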